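\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Degree-restricted saturation numbers of arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $sat^{\Delta}(n,F)$ and $ssat^{\Delta}(n,F)$ be the least number of edges in an $F$-saturated, respectively $F$-semi-saturated, graph with $n$ vertices and maximum degree at most $\Delta$. The study of these functions goes back to Hajnal and to Erd\H os, R\'enyi and S\'os, and has concentrated on cliques. We treat arbitrary graphs $F$.

We prove that $sat^{cn}(n,F)=O(n)$ for every $F$ and every $c>0$, which is a degree-restricted form of the K\'aszonyi--Tuza theorem. If $F$ is bipartite, has a colour-critical edge, or has no stable cutset, then $sat^{\Delta}(n,F)=O(n^2/\Delta)$ for all $\Delta\ge C\sqrt n$. Finally, let $\lambda(F)$ be the least number of triangles on an edge of $F$. For $\sqrt n\ll\Delta\ll n$ we show that $ssat^{\Delta}(n,F)=(\lambda(F)+o(1))n^2/\Delta$ for every $F$, and that the same formula gives $sat^{\Delta}(n,F)$ for almost every $F$.
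\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $|G|$, $e(G)$, $\Delta(G)$ and $\chi(G)$ for the order, size, maximum degree and chromatic number of $G$. The disjoint union and the join are denoted by $\cup$ and $\vee$. Throughout, $F$ is a fixed graph with at least one edge, and $f=|F|$.

A graph $G$ is \textit{$F$-semi-saturated} if each nonedge $uv$ lies in a copy of $F$ in $G+uv$. If $G$ is also $F$-free, it is \textit{$F$-saturated}. The least size of such a graph on $n$ vertices is $ssat(n,F)$, respectively $sat(n,F)$. Allowing only graphs with $\Delta(G)\le\Delta$ gives $ssat^{\Delta}(n,F)$ and $sat^{\Delta}(n,F)$, which are infinite if no graph qualifies.

Erd\H os, Hajnal and Moon \cite{EHM} determined $sat(n,K_r)$, and K\'aszonyi and Tuza \cite{KT} proved that $sat(n,F)=O(n)$ for every $F$. The ratio $sat(n,F)/n$ need not converge, as Lu, Pan and Zhang \cite{LPZ} recently showed. The extremal graph for $K_r$ has vertices of degree $n-1$, and the K\'aszonyi--Tuza construction also relies on such vertices. This raises the question of whether they can be avoided, and at what cost.

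For cliques the question was first considered by Hajnal \cite{Hajnal} and by Erd\H os, R\'enyi and S\'os \cite{ERS}. Pach and Sur\'anyi \cite{PS} studied $ssat^{cn}(n,K_3)$, and F\"uredi and Seress \cite{FS} studied $sat^{\Delta}(n,K_3)$. Hanson and Seyffarth \cite{HS} constructed $K_3$-saturated graphs of maximum degree $O(\sqrt n)$. Alon, Erd\H os, Holzman and Krivelevich \cite{AEHK} did so for every $K_r$. They also proved that $sat^{cn}(n,K_r)/n$ converges for all $c$ outside a sequence tending to $0$, and found the asymptotics of the limit as $c\to0$. He, Lu, Qiu and Xu \cite{HLQX} proved the corresponding convergence theorem for $ssat^{cn}(n,K_r)$, computed the limit for $c>r/(r+2)$, and gave applications to joins $K_r\vee F$.

Much less is known for other graphs. Gerbner, Patk\'os, Tuza and Vizer \cite{GPTV} obtained regular saturated graphs of degree $o(n)$ for several special $F$. We know of no earlier proof that $sat^{n/2}(n,F)$ is even finite for every $F$ and all large $n$. Our first result shows that it is linear.

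\begin{theorem}\label{T1}
For every graph $F$ there is a constant $C$ such that
\[
sat^{n/m}(n,F)\le m^{C}n\qquad\text{for all integers } m\ge2 \text{ and } n\ge m^C .
\]
In particular, $sat^{cn}(n,F)=O(n)$ for each fixed $c>0$, and there are $F$-saturated graphs of maximum degree $O(n^{1-1/C})$.
\end{theorem}

The K\'aszonyi--Tuza theorem also holds for families of forbidden graphs, but Theorem~\ref{T1} does not. The only $\{K_3,2K_2\}$-saturated graph on $n\ge4$ vertices is the star.

Let $\lambda(F)$ be the least number of triangles containing an edge of $F$. In an $F$-semi-saturated graph, nonadjacent vertices have at least $\lambda(F)$ common neighbours. If $\lambda(F)\ge1$, counting paths of length at most two therefore gives
\begin{equation}\label{eq:low}
sat^{\Delta}(n,F)\ge ssat^{\Delta}(n,F)\ge\frac1\Delta\binom n2 ,
\end{equation}
and both numbers are infinite for $\Delta<\sqrt{n-1}$.

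An edge $xy$ of $F$ is \textit{colour-critical} if $\chi(F-xy)<\chi(F)$. A \textit{stable cutset} is an independent set, possibly empty, whose deletion leaves a disconnected graph.

\begin{theorem}\label{T2}
Suppose that $F$ is bipartite, or has a colour-critical edge, or has no stable cutset. Then there is a constant $C$ such that
\[
sat^{\Delta}(n,F)\le Cn^2/\Delta\qquad\text{whenever } C\sqrt n\le\Delta\le n .
\]
\end{theorem}

The theorem covers all trees, cycles, wheels and complete multipartite graphs, and almost all graphs. When $\lambda(F)\ge1$, both the bound and the range of $\Delta$ are optimal up to the constant.

Between the two ends of this range we determine the constant. For an edge $xy$, let $F/xy$ be the simple graph obtained by contracting it.

\begin{theorem}\label{T3}
Let $\Delta=\Delta(n)$ satisfy $\Delta/\sqrt n\to\infty$ and $\Delta/n\to0$.
\begin{enumerate}
\item[(a)] For every graph $F$ we have $ssat^{\Delta}(n,F)=(\lambda(F)+o(1))\,n^2/\Delta$.
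\item[(b)] Suppose that $F$ has no stable cutset, and has an edge $xy$ in exactly $\lambda(F)$ triangles such that there is no homomorphism from $F$ to $F/xy$. Then
\[
sat^{\Delta}(n,F)=(\lambda(F)+o(1))\,n^2/\Delta .
\]
\item[(c)] The proportion of graphs on $\{1,\dots,f\}$ that satisfy the hypothesis of (b) tends to $1$ as $f\to\infty$.
\end{enumerate}
\end{theorem}

In \cite{HLQX} it is asked when joining $K_r$ to $F$ raises the saturation number by the obvious amount. Our results answer the degree-restricted version asymptotically for semi-saturation.

\begin{cor}\label{C4}
Let $r\ge1$ and let $F$ have no isolated vertex. For $\Delta$ as in Theorem~\ref{T3},
\[
ssat^{\Delta}(n,K_r\vee F)=ssat^{\Delta}(n,F)+(r+o(1))\,n^2/\Delta .
\]
If $r\ge2$ or $F$ is connected, then $sat^{\Delta}(n,K_r\vee F)=\Theta(n^2/\Delta)$ for $C\sqrt n\le\Delta\le n$, where $C$ depends only on $r$ and $F$.
\end{cor}

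We have not been able to remove the hypothesis from Theorem~\ref{T2}.

\begin{prob}
Does the conclusion of Theorem~\ref{T2} hold for every graph $F$?
\end{prob}

Our constructions join large sets of similar vertices to a few hubs, as do those in \cite{PS,FS,AEHK}. The use of a clique one vertex smaller than a minimum vertex cover follows \cite{KT}. For general $F$, the main difficulty is to control the degrees of the hubs themselves without creating $F$. We do this in two ways. Section~2 proves Theorem~\ref{T1} by saturating a small pattern and blowing up a random set of its vertices. Section~3 proves Theorem~\ref{T2} by arranging the hubs along a digraph without short cycles. Theorem~\ref{T3} and Corollary~\ref{C4} are proved in Section~4.

\section{Linear maximum degree}

Every $F$-free graph extends to an $F$-saturated graph on the same vertex set. It is therefore enough to build an $F$-free graph all of whose $F$-free supergraphs are sparse and have small maximum degree.

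We first deal with disconnected graphs. Let $J$ be a component of $F$ with the most edges. Let $j$ be the number of components isomorphic to $J$, and let $F'$ be the union of the others. Put $Y=K_{j|J|-1}\cup F'\cup F'$.

\begin{lemma}\label{L21}
If $G$ is $J$-free, then $G\cup Y$ is $F$-free. If a supergraph of $Y$ contains a copy of $J$ with at most one vertex in $Y$, then it contains $F$.
\end{lemma}

\begin{proof}
No component of $F'$ contains $J$, so $G\cup Y$ has at most $j-1$ disjoint copies of $J$. Since $|J|\ge2$, deleting any one vertex from $Y$ leaves a copy of $(j-1)J\cup F'$.
\end{proof}

A \textit{pattern} is a graph in which each vertex is declared \textit{big} or \textit{small}. A \textit{blow-up} replaces each big vertex by an independent set of at least $f+1$ twins, called its \textit{class}. We call a pattern $F$-free (or $J$-free) if its blow-ups are. This does not depend on the sizes of the classes.

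We use a theorem of Erd\H os and Hajnal \cite{EH}. For all $p\ge2$ and $g$ there is $c>0$ such that, for every large $N_0$, some $p$-uniform hypergraph on $N_0$ vertices has no Berge cycle of length at most $g$ and has a hyperedge inside every set of at least $N_0^{1-c}$ vertices.

\begin{lemma}\label{L22}
There is $C_0=C_0(F)$ such that, for every $0<\delta\le1/2$, there is an $F$-free pattern $S_0$ with at most $\delta^{-C_0}$ vertices, $N\ge1/\delta$ of them big, with the following property. In every $F$-free pattern that contains $S_0$ and has the same big vertices, each vertex has at most $\delta N$ big neighbours.
\end{lemma}

\begin{proof}
Let $p=\chi(J)-1$. Take a $p$-uniform hypergraph on $N_0\le\delta^{-O(1)}$ vertices with no Berge cycle of length at most $f^2$, in which every set of at least $\delta N_0/2$ vertices contains a hyperedge. For $p=1$, take one vertex forming a hyperedge.

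Declare these vertices big, and join two of them when they lie in a common hyperedge. Any $f^2$ hyperedges form a hyperforest, and the graph they span is $p$-colourable. Hence this pattern is $J$-free.

Now add small vertices one at a time, each joined to the vertices of one hyperedge, for as long as the pattern can be kept $J$-free. The complete $(p+1)$-partite graph with parts of size $f$ contains $J$, so fewer than $f$ vertices are added for each hyperedge. In the resulting pattern $H$, joining one more vertex to any hyperedge creates $J$.

Let $S_0$ consist of $t=\lceil2/\delta\rceil$ disjoint copies of $H$ together with $Y$, whose vertices are small. It is $F$-free by Lemma~\ref{L21}, and it has the required order, with $N=tN_0$.

Suppose that a vertex $v$ of a larger pattern has more than $\delta N$ big neighbours. More than $\delta N-N_0\ge\delta N/2$ of them lie in copies of $H$ that do not contain $v$. So $v$ is joined to a hyperedge in one of these copies. This gives a copy of $J$ with at most one vertex in $Y$, and hence a copy of $F$.
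\end{proof}

\begin{lemma}\label{L23}
Every $F$-free pattern $S_0$ with $N$ big vertices is contained in an $F$-free pattern $S$ with the same big vertices and $|S|\le|S_0|+fN^2$ that has the following property. Let $G$ be a blow-up of $S$, let $P$ be a class, and let $v$ be a vertex that is not joined to $P$ in $G$, possibly $v\in P$. Then $v$ has fewer than $f$ neighbours in $P$ in every $F$-free supergraph of $G$.
\end{lemma}

\begin{proof}
We perform the following operations in order, each for as long as the pattern can be kept $F$-free.
\begin{enumerate}
\item[(1)] Add an edge between two big vertices.
\item[(2)] For nonadjacent big vertices $a,b$, possibly equal, add a small vertex joined to $b$ and to all current neighbours of $a$.
\item[(3)] Add an edge with at least one small end.
\end{enumerate}
Operation (2) is performed fewer than $f$ times for each ordered pair $(a,b)$. Indeed, if $a=b$, then the new vertices form a clique. If $a\ne b$, then $f$ new vertices could replace the class of $a$ in a copy of $F$ that prevented the edge $ab$ from being added in (1). This proves the bound on $|S|$.

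Let $P$ be the class of $b$, and join $v$ to a set $P'\subseteq P\setminus\{v\}$ of size $f$. If $v$ is small, then adding $vb$ to $S$ creates $F$, by (3). By symmetry within $P$, this copy can be chosen to meet $P$ only inside $P'$.

If $v$ lies in the class of $a$, then one more application of (2) to $(a,b)$ creates a copy of $F$ through the new vertex. By symmetry, the copy can be chosen to avoid $v$ and to meet $P$ only inside $P'$. Now $v$ can replace the new vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For an integer $k\ge2$, apply Lemmas~\ref{L22} and~\ref{L23} with $\delta=1/(8k^2)$. We obtain an $F$-free pattern $S$ in which every vertex has at most $\delta N$ big neighbours. Moreover $|S|\le k^h$ for an integer $h$ depending only on $F$. Take $k=4hm$.

Choose $k$ big vertices uniformly and independently. The probability that two of them are equal or adjacent is at most $\binom k2(\delta+1/N)\le1/8$. The probability that some vertex of $S$ is adjacent to at least $h$ of the choices is at most $|S|(k\delta)^h\le1/8$. Fix a choice for which neither event occurs.

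Blow up the chosen vertices to classes $P_1,\dots,P_k$ of almost equal size, and the other big vertices to classes of size $f+1$, so that there are $n$ vertices in all. At most $s=(f+1)|S|$ vertices lie outside $P_1\cup\dots\cup P_k$. Note that $s+fk\le m^{O(1)}$, so the blow-up exists and $|P_i|\le2n/k$ if $C$ is large.

Extend the blow-up to an $F$-saturated graph $G$. By Lemma~\ref{L23}, every vertex of $P_1\cup\dots\cup P_k$ has degree at most $s+fk$ in $G$, and
\[
\Delta(G)\le s+fk+h\cdot\frac{2n}k=s+fk+\frac n{2m},\qquad e(G)\le(s+fk)n+s^2 .
\]
For $C$ large and $n\ge m^C$, these quantities are at most $n/m$ and $m^Cn$, respectively.
\end{proof}

\section{A layered construction}

We split the vertex set into parts, and attach a small gadget to each pair of parts. The vertices of the gadgets are themselves placed in the parts. To decide where they go, we use a theorem of Anbalagan, Huang, Lovett, Norin, Vetta and Wu, which rests on a result of Haight \cite{Haight}.

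\begin{theorem}[\cite{AHL}]\label{T31}
For every $g$ there is a finite digraph with no directed cycle of length at most $g$ in which any two vertices have a common in-neighbour.
\end{theorem}

Fix such a digraph for $g=f^2$, with vertex set $\Sigma_0$. For $a,b\in\Sigma_0$, possibly equal, fix a common in-neighbour $\varphi(a,b)$.

\subsection{The construction}

Let $W$ be a graph with two distinguished nonadjacent vertices $x,y$. Put $R=V(W)\setminus\{x,y\}$, and assume $1\le|R|\le f$. Define $\Sigma_{i+1}=\Sigma_i\times\Sigma_i\times R$, and define maps $\pi:\Sigma_{i+1}\to\Sigma_i$ by
\[
\pi(a,b,r)=\varphi(a,b)\quad(i=0),\qquad\pi(a,b,r)=(\pi a,\pi b,r)\quad(i\ge1).
\]
Let $K=f^3$ and $s=|\Sigma_K|+1$. The elements of $\Sigma_K$ are called \textit{types}.

Let $h\ge1$ be a constant, and let $m,k$ be integers with $m/h\le k\le m$. In this section, implied constants depend only on $F$ and $h$. We assume that $n/m^2$ exceeds a sufficiently large such constant.

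\medskip\noindent\textbf{Parts.}
There will be $m$ \textit{long parts} of almost equal size, and a set $Z$ of at most $hm^2$ \textit{base vertices}. We start from a \textit{base graph} $G_0$ in which every edge meets $Z$. We require that each base vertex has at most $h$ neighbours in $Z$, and that its other neighbours form a union of at most $h$ long parts. We also require that each long part is joined to at most $hm$ base vertices. The choice $Z=\emptyset$ is allowed.

Let $\ell=h^2(s+h+2)^2m$. Colour $G_0[Z]$ properly with $h+1$ colours and split the colour classes. This divides $Z$ into at most $k+h+1$ independent sets of size at most $\ell$. Give these sets and the long parts arbitrary types. For each type, also reserve $k$ sets of $\ell$ further vertices, and give them that type.

The pieces of $Z$ and the reserved sets are the \textit{short parts}. There are at most $sk+h+1$ of them, with $O(m^2)$ vertices in total. The remaining vertices fill the long parts. For a part $A$ of type $\sigma$ and $0\le i\le K$, write $t_i(A)=\pi^{K-i}\sigma\in\Sigma_i$.

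\medskip\noindent\textbf{Cells.}
Choose any set of ordered pairs $(A,B)$ of parts, with $A=B$ allowed. Each chosen pair receives a \textit{cell} $\{w_r:r\in R\}$ with \textit{roots} $A$ and $B$. Here $w_r$ is a vertex of a reserved part of type $(t_{K-1}(A),t_{K-1}(B),r)$. Different cells are taken to be disjoint, which is possible because there are at most $(s+h+2)^2m^2\le k\ell$ pairs. If $L$ is the part containing $w_r$, then
\begin{equation}\label{eq:type}
t_0(L)=\varphi(t_0(A),t_0(B)),\qquad t_{i+1}(L)=(t_i(A),t_i(B),r)\quad(0\le i<K).
\end{equation}
We call $\varphi(t_0(A),t_0(B))$ the \textit{label} of the cell. By \eqref{eq:type}, the vertices of a cell lie in distinct parts, none of which is a root of the cell.

\medskip\noindent\textbf{Edges.}
A vertex of a cell is \textit{tied} to the roots of the cell and to the parts containing the other vertices of the cell. A base vertex is tied to the parts containing its neighbours in $G_0$. There are no other ties, so no vertex is tied to its own part. Let $A_B$ be the set of vertices of $A$ that are not tied to $B$.

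Obtain $G$ from $G_0$ by adding the following edges for the cell of each chosen pair $(A,B)$. Join $w_r$ to $w_{r'}$ if $rr'\in E(W)$, to all of $A_B$ if $rx\in E(W)$, and to all of $B_A$ if $ry\in E(W)$. Assign each added edge to a cell that creates it, and to a corresponding edge of $W$.

Call a pair of vertices \textit{exceptional} if one of them is tied to the part containing the other. If $u\in A$ and $v\in B$ are distinct, then $uv$ is non-exceptional exactly when $u\in A_B$ and $v\in B_A$.

\begin{lemma}\label{L32}
\begin{enumerate}
\item[(a)] Every edge of $G$ is exceptional, and $A_B\cup B_A$ is independent in $G$ for all parts $A,B$.
\item[(b)] A vertex tied to at most $q$ long parts lies in at most $q\lceil n/m\rceil+O(m)$ exceptional pairs. Only $O(m)$ of its partners in these pairs lie in short parts.
\item[(c)] There are $O(nm)$ exceptional pairs.
\end{enumerate}
\end{lemma}

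\begin{proof}
Part (a) follows from the definitions. Each vertex is tied to $O(1)$ parts, and short parts have size $O(m)$. Conversely, only $O(m)$ vertices are tied to a given part $B$. Indeed, $B$ is a root of $O(m)$ cells. Apart from the vertices of these cells, at most $(f+h)\ell$ vertices are tied to $B$ if $B$ is short, and at most $hm$ if $B$ is long. This gives (b). Every exceptional pair contains one of the $O(m^2)$ vertices in short parts, and $m^2\le n$, so (c) follows.
\end{proof}

\subsection{Avoiding $F$}

Let $\tau$ be the least size of a vertex cover of $F$. Let $W_\tau$ be the graph in which $R$ is a clique of order $\tau-1$, completely joined to $x$ and $y$.

\begin{lemma}\label{L33}
Suppose that $f\ge3$, that $F$ has no stable cutset, that $W=W_\tau$, and that $G_0$ is $F$-free. Then $G$ is $F$-free. Moreover, if $(A,B)$ has a cell, then in every $F$-free supergraph of $G$ each vertex of $A_B$ has fewer than $f$ neighbours in $B_A$.
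\end{lemma}

\begin{proof}
Note that $F$ is connected and is not a star, so $\tau\ge2$. Suppose that $G$ contains a copy of $F$, and consider the cells to which its edges are assigned. There is at least one such cell, and there are at most $f^2$.

Write $c\prec c'$ if a vertex of $c$ lies in a root of $c'$. By \eqref{eq:type}, there is then an arc from the label of $c'$ to the label of $c$. Hence $\prec$ has no cycle on these cells, and we can choose a maximal one, say the cell $c$ of $(A,B)$.

Let $X$ be the nonempty set of vertices of the copy that lie in $c$. By maximality, every edge of the copy that meets $X$ is assigned to $c$. So the neighbours of $X$ in the rest of the copy lie in the independent set $A_B\cup B_A$. Since $F$ has no stable cutset, $X$ and these neighbours make up the whole copy. Thus $X$ is a vertex cover of size at most $\tau-1$, a contradiction.

For the last assertion, a vertex of $A_B$ forms a clique of order $\tau$ with the cell. This clique and $f$ common neighbours would contain $F$.
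\end{proof}

\begin{lemma}\label{L34}
Suppose that $\chi=\chi(F)\ge3$, that $xy$ is a colour-critical edge of $F$, that $W=F-xy$, and that $Z=\emptyset$. Then $G$ is $F$-free.
\end{lemma}

\begin{proof}
Among the subgraphs of $F$ with chromatic number $\chi$, choose $T$ with the fewest edges and, subject to that, the fewest vertices. Then $T$ is $\chi$-critical, and hence $2$-connected. We suppose that $T\subseteq G$ and derive a contradiction.

Consider the cells to which the edges of $T$ are assigned. Let $\mathcal X$ be the set of parts that are roots of these cells or contain their vertices. Then $|\mathcal X|\le f\,e(T)\le K$. The partitions of $\mathcal X$ by the values of $t_0,t_1,\dots,t_K$ become successively finer. So for some $i<K$, the maps $t_i$ and $t_{i+1}$ give the same partition. Call its classes \textit{nodes}. The node of a vertex of $T$ is the node of its part.

Put the cells of $(A,B)$ and $(A',B')$ in the same \textit{group} if $t_i(A)=t_i(A')$ and $t_i(B)=t_i(B')$. A group $\gamma$ has two \textit{root nodes}, possibly equal, which correspond to $x$ and $y$. By \eqref{eq:type}, it also has one \textit{inner node} for each $r\in R$, containing the parts of the vertices $w_r$ of its cells. Again by \eqref{eq:type}, the inner nodes belonging to different pairs $(\gamma,r)$ are distinct.

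Write $\gamma'\prec\gamma$ if a root node of $\gamma$ is an inner node of $\gamma'$. Cells in one group have the same label, and $\gamma'\prec\gamma$ gives an arc from the label of $\gamma$ to that of $\gamma'$. There are at most $f^2$ groups, so $\prec$ has no cycles or loops. Let $W_\gamma\subseteq W$ be formed by the edges of $W$ that correspond to edges of $T$ assigned to cells of $\gamma$.

\begin{claim}\label{C35}
Some group $\gamma$ has distinct root nodes and satisfies $\chi(W_\gamma+xy)=\chi$.
\end{claim}

\noindent\textit{Proof of Claim~\ref{C35}.}
Suppose not. We colour the nodes with $\chi-1$ colours. First give colour $1$ to the nodes that are not inner nodes of any group. Then process the groups in an order extending $\prec$.

When we reach $\gamma$, its root nodes are coloured and its inner nodes are not. We extend the colouring so that it is proper on $W_\gamma$. If the root nodes have the same colour, this is possible because $W$ has a proper $(\chi-1)$-colouring, and any such colouring agrees on $x$ and $y$. If they have different colours, it is possible because $\chi(W_\gamma+xy)<\chi$. The result induces a proper $(\chi-1)$-colouring of $T$, which is absurd.\hfill$\diamond$

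\medskip
Fix such a group $\gamma$, and identify its nodes with the vertices of $W$. Let $T'$ be the subgraph of $F$ formed by the edges of $W_\gamma+xy$. Then $e(T')\ge e(T)$, so at least $e(T)-1$ edges of $T$ are assigned to cells of $\gamma$. If all of them were, then sending vertices to their nodes would be a homomorphism from $T$ to $W$, although $\chi(W)<\chi$.

Hence exactly one edge $uv$ of $T$ belongs to another group $\gamma'$, and $e(T')=e(T)$. In particular $T'$ is also $\chi$-critical, and $|T'|\ge|T|$. Both graphs have minimum degree at least $2$, so the node map takes $V(T)$ onto $V(T')$. It is therefore a bijection.

One end of $uv$, say $u$, lies in a cell of $\gamma'$. Its node is an inner node of $\gamma'$ and a node of $\gamma$, so it is a root node of $\gamma$. Thus $\gamma'\prec\gamma$. The node of $v$ also belongs to both groups. If it were an inner node of $\gamma$, it would be a root node of $\gamma'$, giving $\gamma\prec\gamma'$. So $u$ and $v$ map to the two root nodes of $\gamma$, and all other vertices of $T$ map to inner nodes of $\gamma$.

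Let $D$ be a component of $T-u-v$. If an edge of $T$ has an end in $D$, then that end lies in the cell to which the edge is assigned. Cells are disjoint and $D$ is connected, so all these edges are assigned to a single cell, say that of $(A,B)$. Since $T$ is $2$-connected, both $u$ and $v$ have a neighbour in $D$. Hence $u,v\in A_B\cup B_A$, contradicting Lemma~\ref{L32}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $m=\lceil4n/\Delta\rceil$. Then $m\le5n/\Delta$, so $m\le5\Delta/C^2$ and $m^2\le25n/C^2$. For $C$ large, it suffices to find an $F$-saturated graph with $O(nm)$ edges and maximum degree at most $2\lceil n/m\rceil+O(m)$.

\medskip\noindent\textbf{Case 1.} $F$ is bipartite.

Let $J$ and $Y$ be as in Section~2, and let $\sigma$ be the size of the smaller side of $J$. Take $Y$ together with $m$ disjoint complete bipartite graphs with sides $H_i$ and $P_i$. Here $|H_i|=\sigma-1$, and the sets $P_i$ share the remaining vertices almost equally. This graph is $F$-free by Lemma~\ref{L21}.

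By the same lemma, in an $F$-saturated supergraph every vertex outside $H_i$ has fewer than $f$ neighbours in $P_i$, because $J\subseteq K_{\sigma,f}$. Only $O(m)$ vertices lie outside the sets $P_i$. So the vertices of the $P_i$ have degree $O(m)$, and the others have degree at most $\lceil n/m\rceil+O(m)$, as required.

\medskip\noindent\textbf{Case 2.} $\chi(F)\ge3$.

Use the construction with $h=1$, $k=m$ and $Z=\emptyset$, giving a cell to every ordered pair of parts. If $F$ has a colour-critical edge $xy$, take $W=F-xy$. Then $G$ is $F$-free by Lemma~\ref{L34}, and adding any non-exceptional pair creates $F$. Otherwise take $W=W_\tau$ and apply Lemma~\ref{L33}.

In either case, in an $F$-saturated supergraph of $G$, each vertex has fewer than $f$ non-exceptional edges to each of the $O(m)$ parts. Each vertex is tied to at most two long parts, so Lemma~\ref{L32} gives the required bounds.
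\end{proof}

\section{Sublinear maximum degree}

Write $\lambda=\lambda(F)$, and let $\Delta$ be as in Theorem~\ref{T3}. The case $F=K_2$ is trivial, so assume $f\ge3$.

\subsection{Upper bounds}

A Steiner system $S(2,q,v)$ is a family of $q$-subsets of a $v$-set that covers each pair exactly once. By Wilson's theorem \cite{Wilson}, for fixed $q\ge2$ such a system exists for all sufficiently large $v\equiv1\pmod{q(q-1)}$.

Fix $q\ge2$, and fix $Q\ge q^2$ for which $S(2,q,Q)$ exists. Since $n/\Delta\to\infty$, we can choose $m$ for which $S(2,Q,m)$ exists and
\[
(q+1)n/\Delta\le m\le(q+1)n/\Delta+O_Q(1).
\]
Then $m=o(\Delta)$ and $m^2=o(n)$. Put $k=\lceil m/q^2\rceil$.

Let $xy$ be an edge of $F$ in exactly $\lambda$ triangles; for Theorem~\ref{T3}(b), take the edge given there. Let $U$ be the set of common neighbours of $x$ and $y$, and let $X=V(F)\setminus(U\cup\{x,y\})$.

\medskip\noindent\textbf{The base graph.}
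Take a system $S(2,Q,m)$ on the indices of the long parts $P_1,\dots,P_m$. On each of its blocks $\mathcal B$, take a system $S(2,q,Q)$ and proceed as follows, using new base vertices for each $\mathcal B$.
\begin{itemize}
\item Create a copy $X_a$ of $X$ for each $a\in\mathcal B$, and a copy $U_\beta$ of $U$ for each $q$-element block $\beta\subseteq\mathcal B$.
\item Join two of these vertices if their originals are adjacent in $F$, unless they lie in two different sets $U_\beta$.
\item Join $U_\beta$ to $P_a$ for all $a\in\beta$. Join $P_a$ to the vertices of $X_a$ whose originals are adjacent to $x$ or $y$.
\end{itemize}
This graph $G_0$ meets the requirements of Section~3 for some constant $h=h(F,q,Q)\ge q^2$. Each base vertex is joined to at most $q$ long parts. The number of base vertices joined to a given long part is at most
\begin{equation}\label{eq:base}
\frac{m-1}{Q-1}\Bigl(\lambda\,\frac{Q-1}{q-1}+f\Bigr)\le m\Bigl(\frac\lambda{q-1}+\frac f{q^2-1}\Bigr).
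\end{equation}

Adding an edge $uv$ with $u\in P_a$, $v\in P_b$ and $a\ne b$ creates a copy of $F$ through $uv$. To see this, take the blocks $\beta\subseteq\mathcal B$ containing $a$ and $b$. Map $x$ to $u$, $y$ to $v$, and $U$ to $U_\beta$. Map the neighbours of $y$ in $X$ to their copies in $X_b$, and the rest of $X$ to their copies in $X_a$.

There is also a homomorphism $G_0\to F/xy$, which sends each base vertex to its original and all other vertices to the contracted vertex. So $G_0$ is $F$-free under the hypothesis of (b).

\begin{proof}[Proof of the upper bounds in Theorem~\ref{T3}]
Apply the construction of Section~3 to $G_0$. Give a cell to every ordered pair of parts, except for the pairs of distinct long parts.

For (a), take $W=F-xy$, and let $G'$ be the graph of all exceptional pairs. Then $G\subseteq G'$. Every nonedge of $G'$ completes a copy of $F$, using either the base graph or a cell. So $G'$ is $F$-semi-saturated.

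For (b), take $W=W_\tau$. By Lemma~\ref{L33}, $G$ is $F$-free; let $G'$ be an $F$-saturated supergraph on the same vertex set.

In both cases $G'$ has no edges between distinct long parts, and each vertex has fewer than $f$ non-exceptional edges to each part. By Lemma~\ref{L32}(b), for large $n$,
\[
\Delta(G')\le q\lceil n/m\rceil+O(m)\le\frac q{q+1}\Delta+o(\Delta)\le\Delta .
\]
By the same lemma, the short parts span $O(m^3)=o(nm)$ edges.

Now let $v$ lie in a long part $P$. Its exceptional neighbours are the base vertices counted in \eqref{eq:base} and the vertices of cells with root $P$. There are at most $(s+o(1))k$ short parts, where $s$ depends only on $F$. Hence $P$ is a root of at most $(2s+o(1))k$ cells, and $v$ has at most $(fs+o(1))k$ non-exceptional neighbours. Therefore
\[
e(G')\le nm\Bigl(\frac\lambda{q-1}+\frac f{q^2-1}+\frac{3fs}{q^2}+o(1)\Bigr)=\bigl(\lambda+O_F(1/q)+o(1)\bigr)\frac{n^2}\Delta .
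\]
Since $q$ was arbitrary, the upper bounds follow.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{T3}]
Let $G$ be $F$-semi-saturated with $\Delta(G)\le\Delta$. We may assume that $e(G)\le\lambda n^2/\Delta$. Fix $\varepsilon>0$, and let $H$ be the set of vertices of degree greater than $\varepsilon\Delta$. Then $|H|\le2e(G)/(\varepsilon\Delta)=o(n)$.

For $u\notin H$, counting paths of length two from $u$ gives
\[
\lambda(n-1-\Delta)\le\sum_{w\in N(u)}d(w)\le\Delta\,|N(u)\cap H|+\varepsilon\Delta\,d(u).
\]
Summing over $u\notin H$, we obtain $(\lambda-o(1))n^2\le(1+2\varepsilon)\Delta\,e(G)$. As $\varepsilon$ was arbitrary and saturated graphs are semi-saturated, this proves the lower bounds in (a) and (b).
\end{proof}

\subsection{Almost all graphs and joins}

The next argument is in the spirit of the standard proof that almost all graphs are cores; see \cite{HN}.

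\begin{proof}[Proof of Theorem~\ref{T3}(c)]
Let $F$ be a uniformly random graph on $f$ vertices, and put $t=\lceil20\log_2f\rceil$. With probability $1-o(1)$ the following hold.
\begin{enumerate}
\item[(1)] Every independent set has fewer than $3\log_2f$ vertices.
\item[(2)] For all distinct $v,w$, both $N(v)\cap N(w)$ and $N(v)\setminus N(w)$ have at least $f/5$ vertices.
\item[(3)] There is no injective homomorphism from $F[S]$ to $F-S$ with $|S|=t$.
\end{enumerate}
The first two are standard. The third fails with probability at most $f^{2t}(3/4)^{\binom t2}=o(1)$. By (1) and (2), deleting an independent set leaves a graph of diameter at most two. So $F$ has no stable cutset.

Let $xy$ be any edge, let $z$ be the contracted vertex of $F/xy$, and suppose that $\psi:F\to F/xy$ is a homomorphism. Its fibres are independent, so they have size $O(\log f)$. Let $M$ be the set of vertices $v\notin\{x,y\}$ with $\psi(v)\notin\{v,z\}$.

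Say that distinct $v,v'\in M$ conflict if $\psi(v)=\psi(v')$, $\psi(v)=v'$ or $\psi(v')=v$. Each vertex has $O(\log f)$ conflicts, and by (3) there is no conflict-free subset of $M$ of size $t$. Hence $|M|=O(\log^2f)$, and $\psi$ fixes all but $O(\log^2f)$ vertices.

If $\psi(x)=w\ne z$, then every fixed neighbour of $x$ is adjacent to $w$, contrary to (2). So $\psi(x)=z$, and likewise $\psi(y)=z$. This is impossible, since $xy$ is an edge.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C4}]
In $K_r\vee F$, an edge of $F$ lies in $r$ more triangles than it does in $F$. An edge from $K_r$ to a vertex $v$ of $F$ lies in $r-1+d_F(v)$ triangles, and an edge of $K_r$ lies in $r-2+f$. Since $F$ has no isolated vertex, both numbers are at least $r+\lambda(F)$. Thus $\lambda(K_r\vee F)=r+\lambda(F)$, and the first statement follows from Theorem~\ref{T3}(a).

If $r\ge2$ or $F$ is connected, then $K_r\vee F$ has no stable cutset. The second statement now follows from Theorem~\ref{T2} and \eqref{eq:low}.
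\end{proof}

\end{document}
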